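# Sobolev extensions of all orders for Hörmander vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Sobolev spaces defined by an arbitrary system of smooth vector fields satisfying Hörmander's condition. On every $(\varepsilon,\delta)$-domain with compact boundary, we construct one linear operator which extends $W^{m,p}$ for all $m\ge 0$ and all $1\le p\le\infty$. The proof rests on Poincaré inequalities of higher order, which we obtain without any group structure or equiregularity. On Lie groups the boundary need not be compact.

## 1. Introduction

Extension operators are the standard way of transferring estimates for Sobolev functions from the whole space to a domain. For Lipschitz domains of $\mathbb R^n$, Calderón [Ca] constructed one such operator for each order of smoothness, and Stein [Ste] found one which serves all orders and exponents at once. Jones [Jo] proved the extension theorem for the much larger class of $(\varepsilon,\delta)$-domains. His operator depends on the order, and this dependence was removed by Rogers [Ro].

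Much less is known when partial derivatives are replaced by vector fields satisfying Hörmander's condition. For first order spaces, Jones's theorem was proved by Garofalo and Nhieu [GN]; see [BS] for metric spaces. For higher orders it was proved on stratified Lie groups by Lu [Lu], see also [Nh], with operators depending on the order. Smooth noncharacteristic boundaries are studied in [St]. As far as we know, two questions have remained open:

- Does Jones's theorem hold in orders $m\ge2$ for general Hörmander vector fields?
- Can the operator be chosen independently of the order, even on the Heisenberg group?

We answer both in the affirmative. Theorem 5.1 provides a linear extension operator $E$ such that
$$\|Ef\|_{W^{m,p}(M)}\le C_m\|f\|_{W^{m,p}(\Omega)}\qquad\text{for all } m\ge0,\ 1\le p\le\infty .$$

The obstacle to the first question is the lack of polynomials. Jones's method approximates a function on a ball inside the domain, and then evaluates the approximant outside. On a stratified group the approximant can be taken among the functions whose horizontal derivatives of order $m$ vanish. For general vector fields there are too few such functions, as Example 6.3 shows. Accordingly, the abstract theory of [LW, LLW] takes the existence of suitable polynomials as a hypothesis.

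We shall use polynomials in the exponential coordinates of Nagel, Stein and Wainger [NSW]. These change from ball to ball, and their horizontal derivatives of order $m$ do not vanish. We show that those derivatives are nevertheless rational functions of bounded degree, up to errors smaller than any prescribed power of the radius. Their size on a ball is therefore controlled by their size on a smaller one. This yields Poincaré inequalities of every order, together with bounds for the approximant outside the ball on which it was computed (Theorem 3.3).

For the second question we combine approximants of increasing degree, computed at rapidly increasing distances from the boundary. The algebraic device is the Boolean sum, which is classical in approximation theory, see e.g. [GZ]. It replaces the kernels with infinitely many vanishing moments used in [Ste, Ro]. The resulting local approximants are glued as in [Jo].

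All our Sobolev norms are inhomogeneous. Example 6.3 shows that this cannot be avoided in the present generality.

Section 2 collects the facts about control balls which we need. Section 3 contains the Poincaré inequalities. In Section 4 we build the approximants near the boundary, and in Section 5 we prove the extension theorem. Section 6 presents consequences and examples.

### 1.1. Setting

Let $M$ be a connected smooth manifold of dimension $n$ without boundary, with a measure $\mu$ given by a smooth positive density. Let $X_1,\dots,X_\kappa$ be smooth vector fields which, together with their iterated commutators, span every tangent space. We denote by $d$ their control distance. It is a length distance and induces the topology of $M$. By the *group case* we mean that $M$ is a Lie group, the $X_j$ are left invariant and $\mu$ is a left Haar measure.

Let $\Omega\ne M$ be a nonempty connected open set, and write $\varrho(x)=d(x,\partial\Omega)$. Given $\varepsilon\in(0,1]$ and $\delta>0$, we call $\Omega$ an *$(\varepsilon,\delta)$-domain* if any $x,y\in\Omega$ with $d(x,y)<\delta$ are joined by a curve $\gamma\subset\Omega$ such that
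$$\operatorname{length}(\gamma)\le d(x,y)/\varepsilon,\qquad \varrho(w)\ge\varepsilon\min\{d(x,w),d(y,w)\}\quad\text{for } w\in\gamma. \tag{1.1}$$

### 1.2. Notation

For a word $I=(i_1,\dots,i_j)$ we write $|I|=j$ and $X_I=X_{i_1}\cdots X_{i_j}$. We set
$$|\nabla^jf|=\sum_{|I|=j}|X_If|,\qquad G_mf=\sum_{j=0}^m|\nabla^jf|.$$
If $V$ is open, $W^{m,p}(V)$ consists of the functions whose distributional derivatives $X_If$, $|I|\le m$, belong to $L^p(V)$. Its norm is $\|G_mf\|_{L^p(V)}$.

Balls $B=B(x,r)$ are open and refer to $d$, and $tB=B(x,tr)$. We write
$$\langle g\rangle_{B,p}=\Big(\frac1{\mu(B)}\int_B|g|^p\,d\mu\Big)^{1/p},\qquad \langle g\rangle_B=\langle g\rangle_{B,1},$$
with the supremum when $p=\infty$. The constants in $\lesssim$ and $\asymp$ may depend on the structure and on the parameters of the statement at hand. They never depend on the functions or on the balls involved. Finally, $0\in\mathbb N$.

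## 2. Balls, scaling maps and cut-off functions

Fix a compact set $K\subset M$; in the group case we also allow $K=M$. We call a ball *small* if its radius is at most $r_0$ and its centre is within distance $r_0$ of $K$. The following facts are known.

**Theorem 2.1.** *There are $r_0\in(0,1]$, $s\in\mathbb N$ and $C_0\ge1$ such that the following hold for every small ball $B=B(x,r)$.*

1. *The ball $10C_0B$ has compact closure, and $\mu(10B)\lesssim\mu(B)$.*
2. *If $1\le p<\infty$ and $g\in W^{1,p}(B)$ has mean $g_B$, then $\langle g-g_B\rangle_{B,p}\lesssim r\langle\nabla g\rangle_{B,p}$.*
3. *There are commutators $X_{[1]},\dots,X_{[n]}$ of the $X_j$, of lengths $1\le d_i\le s$, and constants $c_i\asymp1$ with the following properties. If $Z_i=c_ir^{d_i}X_{[i]}$, then*
$$\Phi(u)=\exp(u_1Z_1+\dots+u_nZ_n)(x)$$
*is a diffeomorphism of the unit ball $U\subset\mathbb R^n$ onto an open set, and*
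   - (a) *$B\subset\Phi(U)\subset C_0B$;*
   - (b) *the density of $\Phi^*\mu$ is comparable to $\mu(B)$;*
   - (c) *the fields $Y_j=\Phi^*(rX_j)$ are bounded in every $C^l(U)$, uniformly in $B$;*
   - (d) *$d(\Phi(u),\Phi(v))\lesssim r|u-v|^{1/s}$ for $u,v\in U$.*

Statements (1), (a) and (b) are due to Nagel, Stein and Wainger [NSW]. Statement (2) is Jerison's inequality [Je], see also [HK, Section 11]. For (c), see [TW] and [SS, Sections 4 and 7]. It is also shown in [SS] that each $\partial_{u_i}$ is a combination of the $\Phi^*Z_j$ with bounded coefficients. This gives (d), by the equivalence of the control distances in [NSW]. In the group case all constants are uniform by left invariance.

Every small ball $B$ of radius $r$ carries a function $\chi_B\in C_c^\infty(B)$ such that
$$0\le\chi_B\le1,\qquad\chi_B=1\text{ on }c_0B,\qquad|\nabla^j\chi_B|\lesssim r^{-j}, \tag{2.1}$$
where $c_0\in(0,1)$ is fixed; cf. [NS]. Indeed, one transplants a fixed bump function, equal to $1$ on $\frac12U$, by the map $\Phi$ of the ball $C_0^{-1}B$. By (c), horizontal curves of length less than $c_0r$ issuing from the centre stay in $\Phi(\frac12U)$.

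**Lemma 2.2.** *Let $\sigma$ be a $1$-Lipschitz function on $M$, and let $V\subset K\cap\{0<\sigma\le r_0\}$. There are countably many balls $Q_a=B(x_a,\sigma(x_a)/4)$ with $x_a\in V$, and functions $\varphi_a\in C_c^\infty(Q_a)$, such that*
$$\sum_a\varphi_a=1\ \text{ on }V,\qquad|\nabla^j\varphi_a|\lesssim\sigma(x_a)^{-j}.$$
*The family $(Q_a)$ has bounded overlap and is locally finite in $\{\sigma>0\}$.*

*Proof.* Choose a maximal family of points $x_a\in V$ such that the balls $\frac{c_0}4Q_a$ are disjoint. The balls $c_0Q_a$ then cover $V$. Since $\frac34\sigma(x_a)<\sigma<\frac54\sigma(x_a)$ on $Q_a$, bounded overlap and local finiteness follow from doubling. Enumerate the balls and set $\varphi_a=\chi_{Q_a}\prod_{a'<a}(1-\chi_{Q_{a'}})$. ∎

**Lemma 2.3.** *Let $B$ be a small ball of radius $r$. Suppose that $1\le p<\infty$ and $h\in W^{m,p}(B)$, or that $p=\infty$ and $h\in C^\infty(B)$.*

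1. *If $w$ has compact support in $B$, $0\le w\lesssim\mu(B)^{-1}$ and $\int w\,d\mu=1$, then*
$$\sum_{j=0}^mr^j\langle\nabla^jh\rangle_{B,p}\lesssim\sum_{|I|<m}r^{|I|}\Big|\int(X_Ih)\,w\,d\mu\Big|+r^m\langle\nabla^mh\rangle_{B,p}.$$
2. *If $b\subset B$ is a small ball with radius in $[\theta r,r]$, then, with a constant depending on $\theta$,*
$$\sum_{j=0}^mr^j\langle\nabla^jh\rangle_{B,p}\lesssim\langle h\rangle_b+r^m\langle\nabla^mh\rangle_{B,p}.$$

*Proof.* We have $\langle g\rangle_{B,p}\lesssim|\int gw\,d\mu|+r\langle\nabla g\rangle_{B,p}$. For $p<\infty$ this follows from Theorem 2.1(2). For $p=\infty$ it holds because every point of $B$ is joined to the centre, within $B$, by a horizontal curve of length less than $r$. Applying it to $g=X_Ih$ for $|I|=m-1,\dots,0$ gives (1).

For (2), take $w=\chi_b/\int\chi_b\,d\mu$ and integrate by parts. The adjoint of $X_j$ is $-X_j-\operatorname{div}_\mu X_j$, so (2.1) gives $r^{|I|}|\int(X_Ih)w\,d\mu|\lesssim\langle h\rangle_b$. ∎

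## 3. Polynomials and Poincaré inequalities

In this section $B=B(x,r)$ is a small ball, and $\Phi$, $Z_i$, $Y_j$ are those of Theorem 2.1. A function on $U$, depending on $B$, is said to be $O(r^N)$ if for **every** $l$ its $C^l(U)$ norm is at most $C_lr^N$, uniformly in $B$. A differential operator is $O(r^N)$ if its order is bounded and its coefficients are $O(r^N)$.

After decreasing $r_0$, and after a left translation in the group case, we may work in one of finitely many coordinate patches of $M$. In these patches all the data have bounded derivatives. We write
$$\Phi(u)=\Psi(\Delta u),\qquad\Psi(v)=\exp\Big(\sum_iv_iX_{[i]}\Big)(x),\qquad\Delta=\operatorname{diag}(c_ir^{d_i}).$$
The maps $\Psi$ are bounded in $C^\infty$ on a fixed neighbourhood of $0$, and $\|\Delta\|\lesssim r$. If $h$ ranges in a bounded subset of $C^\infty$ of this neighbourhood, Taylor's formula gives
$$|h(v)|\lesssim|v|^N\quad\Longrightarrow\quad h(\Delta\,\cdot)=O(r^N). \tag{3.1}$$
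In particular $\Phi=O(1)$. Each coordinate vector field of the patch is a combination, with smooth coefficients, of commutators of length at most $s$. Pulling this back by $\Phi$ and using (c), we obtain
$$(d\Phi)^{-1}=O(r^{-s}),\qquad\text{and hence}\qquad\mu(B)\asymp|\det d\Phi|\gtrsim r^{ns}. \tag{3.2}$$

### 3.1. Derivatives in exponential coordinates

Our first lemma shows that a coordinate derivative of order $m$ involves only horizontal derivatives of order at least $m$, up to a negligible error. Exact identities of a similar kind are known on stratified groups [FS, Chapter 1] and on nilpotent groups [Br, Lemma 8.1].

**Lemma 3.1.** *For every multi-index $\alpha$ and every $N\in\mathbb N$ there is $L\in\mathbb N$ such that*
$$\partial^\alpha=\sum_{|\alpha|\le|I|\le L}a_IY_I+R\qquad\text{on }U,$$
*where $a_I=O(1)$ and $R=O(r^N)$ has order at most $L$.*

*Proof.* Let $V=\sum v_iX_{[i]}$. The variation formula for flows reads
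$$\partial_{v_i}\Psi(v)=\int_0^1\big((e^{tV})_*X_{[i]}\big)(\Psi(v))\,dt,$$
and $\frac d{dt}(e^{tV})_*W=-(e^{tV})_*[V,W]$ for every vector field $W$. Expanding in $t$, we see that
$$\partial_{v_i}\Psi(v)-\sum_{l<N+s}\frac{(-1)^l}{(l+1)!}\big((\operatorname{ad}V)^lX_{[i]}\big)(\Psi(v))$$
is bounded in $C^\infty$ and has size $\lesssim|v|^{N+s}$. Put $v=\Delta u$, multiply by $c_ir^{d_i}$ and apply $(d\Phi)^{-1}$. By (3.1) and (3.2),
$$\partial_i=\sum_{l<N+s}\frac{(-1)^l}{(l+1)!}\sum_{j_1,\dots,j_l}u_{j_1}\cdots u_{j_l}\,\Phi^*[Z_{j_1},[\dots,[Z_{j_l},Z_i]\dots]]+O(r^N). \tag{3.3}$$

Call $|I|-|\gamma|$ the *excess* of the operator $u^\gamma Y_I$. The pull-back of a bracket of $l+1$ of the $Z_j$ is a combination, with bounded constant coefficients, of operators $Y_J$ with $|J|\ge l+1$. Thus (3.3) writes $\partial_i$ as a combination of terms of excess at least $1$, up to $O(r^N)$. Now
$$\partial_i\circ(u^\gamma Y_I)=\gamma_iu^{\gamma-e_i}Y_I+u^\gamma\,\partial_i\circ Y_I .$$
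If we insert (3.3) in the last term, we see that composition with $\partial_i$ on the left raises the excess by at least one, up to $O(r^N)$. It also preserves the class $O(r^N)$. By induction, $\partial^\alpha$ is a bounded combination of boundedly many terms of excess at least $|\alpha|$, up to $O(r^N)$. In each of them $|I|\ge|\alpha|$. ∎

### 3.2. An inequality of Remez type

Let $D\subset U$ be an open cube with sides parallel to the axes. The constants in this subsection may depend on its side length, but not on its position. For a distribution $F$ on $D$ we set
$$\|F\|_{-L}=\sup\{|F(\psi)|:\psi\in C_c^\infty(D),\ \|\psi\|_{C^L}\le1\}.$$
Then $\|F\|_{-L}\le\|F\|_{L^1(D)}$. Moreover, $\|RF\|_{-L-l}\lesssim r^N\|F\|_{-L}$ whenever $R=O(r^N)$ has order at most $l$.

**Lemma 3.2.** *Let $k,l,L,N\in\mathbb N$ and let $I$ be a word. For every polynomial $P$ of degree at most $k$,*
$$\|Y_IP\|_{C^l(U)}\lesssim\|Y_IP\|_{-L}+r^N\|P\|_{L^\infty(U)}.$$

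*Proof.* Say that a function $g=O(1)$ is *almost polynomial* if for every $N$ there is a polynomial $q$, of degree bounded independently of $B$, such that $g-q=O(r^N)$. These functions form an algebra which is stable under differentiation. By (3.1), it contains the components of $\Phi$ and of $X_j\circ\Phi$.

Suppose that $g$ is almost polynomial and that $g/\mu(B)$ is uniformly bounded. Then $g/\mu(B)$ is almost polynomial too. Indeed, if $g-q=O(r^{N+ns})$, then $(g-q)/\mu(B)=O(r^N)$ by (3.2). The polynomial $q/\mu(B)$ is thus bounded on $U$ and has bounded degree, so it is $O(1)$.

We apply this remark to $\mathcal J=\det d\Phi/\mu(B)$, which satisfies $|\mathcal J|\asymp1$, and to the coefficients of
$$\mathcal JY_j=\mu(B)^{-1}\,r\,\operatorname{adj}(d\Phi)\,(X_j\circ\Phi),$$
which are bounded by (c). All of them are almost polynomial. Let $m=|I|$. The identity
$$Y_j(\mathcal J^{-2i}g)=\mathcal J^{-2i-2}\big(\mathcal J\cdot(\mathcal JY_j)g-2i\,g\,(\mathcal JY_j)\mathcal J\big)$$
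shows by induction that $\mathcal J^{2m}Y_Iu^\gamma$ is almost polynomial for every monomial $u^\gamma$.

Hence, if $\|P\|_{L^\infty(U)}=1$, then $\mathcal J^{2m}Y_IP=q+O(r^N)$ for a polynomial $q$ of bounded degree. On polynomials of bounded degree all norms are equivalent, and by translation the constants do not depend on the position of $D$. Since $\mathcal J^{\pm1}=O(1)$, we conclude that
$$\|Y_IP\|_{C^l(U)}\lesssim\|q\|_{C^l(U)}+r^N\lesssim\|q\|_{-L}+r^N\lesssim\|Y_IP\|_{-L}+r^N.\qquad∎$$

We shall also need averaged Taylor polynomials, cf. [DS], in the norms $\|\cdot\|_{-L}$. Let $\omega(u)=\prod_i\omega_i(u_i)$ be a translate of a fixed nonnegative bump function, with $\omega\in C_c^\infty(D)$ and $\int\omega_i=1$. Let $T_kF$ be the unique polynomial of degree at most $k$ such that
$$\big(\partial^\alpha(F-T_kF)\big)(\omega)=0\qquad\text{for }|\alpha|\le k,$$
and set $T_{-1}=0$. The operator $T_k$ is a projection, and $\|T_kF\|_{L^\infty(U)}\lesssim\|F\|_{-L}$ for every $L$.

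By integrating in one variable at a time, any $\psi\in C_c^\infty(D)$ can be written as $(\int\psi)\,\omega+\sum_i\partial_i\psi_i$, with $\psi_i\in C_c^\infty(D)$ and $\|\psi_i\|_{C^L}\lesssim\|\psi\|_{C^L}$. Therefore $\|F\|_{-L}\lesssim|F(\omega)|+\sum_i\|\partial_iF\|_{-L}$. We iterate this for $F-T_{m-1}F$ and use the identity $F-T_kF=(1-T_k)(F-T_{m-1}F)$. This gives
$$\|F-T_kF\|_{-L}\lesssim\sum_{|\alpha|=m}\|\partial^\alpha F\|_{-L},\qquad0\le m\le k+1. \tag{3.4}$$

### 3.3. Poincaré inequalities of higher order

**Theorem 3.3.** *Let $k\in\mathbb N$ and $\theta\in(0,1]$, and let $b\subset B$ be small balls of radii $\theta r$ and $r$. There is a linear map $\Pi\colon L^1(b)\to C^\infty(B)$, whose values are polynomials of degree at most $k$ in the coordinates $\Phi^{-1}$, with the following property. If $0\le m\le k+1$, $N\in\mathbb N$, $1\le p<\infty$ and $f\in W^{m,p}(b)$, then*
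$$\sum_{j=0}^mr^{j-m}\langle\nabla^j(f-\Pi f)\rangle_{b,p}\lesssim\langle\nabla^mf\rangle_{b,p}+r^N\langle f\rangle_b, \tag{3.5}$$
$$\sup_B|\nabla^j\Pi f|\lesssim r^{m-j}\big(\langle\nabla^mf\rangle_b+r^N\langle f\rangle_b\big),\qquad j\ge m. \tag{3.6}$$

*Proof.* By Theorem 2.1(d), there is a cube $D\subset U$ with $\Phi(D)\subset b$ whose side length depends only on $\theta$ and on the structure. Set
$$F=f\circ\Phi|_D,\qquad P=T_kF,\qquad\Pi f=P\circ\Phi^{-1}.$$
Write $A=r^m(\langle\nabla^mf\rangle_b+r^N\langle f\rangle_b)$. Since $\mu(b)\asymp\mu(B)$, property (b) gives
$$\sum_{|I|=m}\|Y_IF\|_{L^1(D)}+r^{N+m}\|F\|_{L^1(D)}\lesssim A.$$
By Lemma 3.1 with $N+m$ in place of $N$, there is $L$ such that $\|\partial^\alpha F\|_{-L}\lesssim A$ for $|\alpha|=m$. Hence (3.4) yields
$$\|F-P\|_{-L}\lesssim A. \tag{3.7}$$

For $|I|=m$ it follows that
$$\|Y_IP\|_{-L-m}\le\|Y_IF\|_{L^1(D)}+\|Y_I(F-P)\|_{-L-m}\lesssim A.$$
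We also have $r^{N+m}\|P\|_{L^\infty(U)}\lesssim A$. By Lemma 3.2, $\|Y_IP\|_{C^l(U)}\lesssim A$ for every $l$. Thus $|Y_JP|\lesssim A$ on $U$ whenever $|J|\ge m$, which is (3.6).

Finally, let $w\,d\mu$ be the image of the measure $\omega\,du$ under $\Phi$. Then $w$ satisfies the assumptions of Lemma 2.3(1) on the ball $b$. By (3.7), for $|I|<m$,
$$r^{|I|}\Big|\int X_I(f-\Pi f)\,w\,d\mu\Big|=\big|\big(Y_I(F-P)\big)(\omega)\big|\lesssim A.$$
Lemma 2.3(1), together with (3.6) for $j=m$, gives (3.5). ∎

We record three consequences, valid for $m\le k$. Take $N=0$ in the theorem, and for $j\le m$ use (3.6) with $j$ in place of $m$. Then
$$\sup_B|\nabla^j\Pi f|\lesssim r^{-(j-m)_+}\langle G_mf\rangle_b\quad\text{for all }j\in\mathbb N, \tag{3.8}$$
$$\langle f-\Pi f\rangle_b\lesssim r^m\langle G_mf\rangle_b. \tag{3.9}$$
If $h\in C^\infty(B)$ and $G_mh$ is bounded, these two estimates and Lemma 2.3(2) give
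$$\sum_{j=0}^mr^j\sup_B|\nabla^j(h-\Pi h)|\lesssim r^m\sup_BG_mh. \tag{3.10}$$

## 4. Approximation near the boundary

From now on $\Omega$ is an $(\varepsilon,\delta)$-domain. We assume either that $\partial\Omega$ is compact, in which case $K$ is a compact neighbourhood of $\partial\Omega$, or that we are in the group case, with $K=M$. Fix $r_1>0$ such that
$$10r_1<\min\{r_0,\delta,\operatorname{diam}\Omega\},\qquad\{\varrho<10r_1\}\subset K,$$
and set $c_*=\varepsilon/8$ and $\theta_0=\varepsilon c_*/8$. Since balls are connected, $B(x,\varrho(x))$ is contained either in $\Omega$ or in $M\setminus\overline\Omega$.

### 4.1. Interior balls and a maximal function

For $z\in\partial\Omega$ and $0<r\le r_1$ we fix a ball $b(z,r)$ of radius $\theta_0r$ such that
$$2b(z,r)\subset\Omega\cap B(z,c_*r). \tag{4.1}$$
To find one, put $t=c_*r$ and choose $x\in\Omega$ with $d(x,z)<t/4$. By connectedness there is $x'\in\Omega$ with $d(x,x')=t/2$. The curve of (1.1) joining $x$ to $x'$ contains a point $y$ with $d(x,y)=t/4$. Then $\varrho(y)\ge\varepsilon t/4$ and $d(y,z)<t/2$, so $y$ serves as the centre. By (4.1) and Lebesgue's differentiation theorem, $\mu(\partial\Omega)=0$.

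For $\lambda\ge1$ and a measurable function $G\ge0$ on $\Omega$, define
$$\mathcal N_\lambda G(x)=\sup_{\varrho(x)<R\le2r_1}\frac1{\mu(B(x,R))}\int_{\Omega\cap B(x,R)\cap\{\varrho>R/\lambda\}}G\,d\mu,\qquad x\in M,$$
where an empty supremum is $0$. This quantity increases with $\lambda$. Unlike the Hardy–Littlewood maximal operator, $\mathcal N_\lambda$ is bounded on $L^1$.

**Lemma 4.1.** *We have $\|\mathcal N_\lambda G\|_{L^p(M)}\le C_\lambda\|G\|_{L^p(\Omega)}$ for all $1\le p\le\infty$. If $\mathbf 1_\Omega G$ is locally integrable on $M$, so is $\mathcal N_\lambda G$.*

*Proof.* Let $w$ belong to the domain of integration above. Then $R/\lambda<\varrho(w)<2R$. Hence $\mu(B(w,\varrho(w)))\lesssim\mu(B(x,R))$ and $d(x,w)<\min\{\lambda\varrho(w),2r_1\}$. Therefore
$$\mathcal N_\lambda G(x)\lesssim\int_{\Omega\cap\{\varrho<4r_1\}}\frac{\mathbf 1_{\{d(x,w)<\min(\lambda\varrho(w),2r_1)\}}}{\mu(B(w,\varrho(w)))}\,G(w)\,d\mu(w).$$
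Integrating in $x$ and using doubling, we obtain the case $p=1$ and the local statement. The case $p=\infty$ is immediate. The other cases follow from the inequality $(\mathcal N_\lambda G)^p\le\mathcal N_\lambda(G^p)$. ∎

The next lemma moves an approximation from one interior ball to another.

**Lemma 4.2.** *For every $\theta>0$ there is $\lambda$ with the following property. Let $z\in\partial\Omega$ and $r\le r_1$, and let $b'$ be a ball of radius at least $\theta r$ with $2b'\subset\Omega\cap B(z,c_*r)$. If $f\in W^{m,1}_{\rm loc}(\Omega)$, $h\in C^\infty(B(z,r))$ and $x\in B(z,r)$, then*
$$\sum_{j=0}^mr^j\langle\nabla^j(f-h)\rangle_{b'}\lesssim\langle f-h\rangle_{b(z,r)}+r^m\sup_{B(z,r)}|\nabla^mh|+r^m\mathcal N_\lambda(G_mf)(x).$$

*Proof.* We may assume $\theta\le\theta_0$. Join the centres of $b(z,r)$ and $b'$ by a curve as in (1.1). Its length is at most $r/4$. We have $\varrho\ge2\theta r$ at its endpoints, and hence $\varrho\ge\varepsilon\theta r$ along the whole curve.

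Cover the curve by balls of radius $\varepsilon\theta r/2$, centred on it, with consecutive centres at distance at most $\varepsilon\theta r/4$. Together with $b(z,r)$ and $b'$, they form a chain of boundedly many balls. Any two consecutive balls contain a common ball of radius $\varepsilon\theta r/4$. The union $W$ of the chain satisfies
$$W\subset\Omega\cap B(z,r/2)\cap\{\varrho>\varepsilon\theta r/2\}.$$
Apply Lemma 2.3(2) with $p=1$ to $f-h$, successively on the balls of the chain. This bounds the left-hand side of the statement by a multiple of
$$\langle f-h\rangle_{b(z,r)}+\frac{r^m}{\mu(B(z,r))}\int_W|\nabla^m(f-h)|\,d\mu.$$
It remains to take $R=2r$ and $\lambda=4/(\varepsilon\theta)$ in the definition of $\mathcal N_\lambda$. ∎

### 4.2. Approximants which do not depend on the order

**Proposition 4.3.** *There are linear maps $S_{z,r}\colon L^1_{\rm loc}(\Omega)\to C^\infty(B(z,r))$, for $z\in\partial\Omega$ and $0<r\le r_1$, with the following property. For every $m\in\mathbb N$ there are $C_m$ and $\lambda_m$ such that*
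$$\sup_{B(z,r)}G_m(S_{z,r}f)+r^{-m}\langle f-S_{z,r}f\rangle_{b(z,r)}\le C_m\,\mathcal N_{\lambda_m}(G_mf)(x) \tag{4.2}$$
*for all $f\in W^{m,1}_{\rm loc}(\Omega)$ and $x\in B(z,r)$.*

*Proof.* Let $1=\Lambda_0<\Lambda_1<\cdots$ be a sequence tending to infinity. It will be chosen below, independently of $z$, $r$ and $m$. Let $\nu$ be the largest integer with $\Lambda_\nu r\le r_1$. For $k\le\nu$, put
$$B_k=B(z,\Lambda_kr),\qquad b_k=b(z,\Lambda_kr),$$
and let $\Pi_k$ be the operator of Theorem 3.3 of degree $k$ for the pair $b_k\subset B_k$. The ratio of the radii is always $\theta_0$. Hence the constants in (3.8)–(3.10) for $\Pi_k$ do not depend on the sequence $(\Lambda_i)$.

Define
$$S_0=0,\qquad S_{k+1}g=\Pi_kg+S_k(g-\Pi_kg),\qquad S_{z,r}=S_{\nu+1}. \tag{4.3}$$
Since $b_i\subset B_k$ for $i\le k$, the operator $S_k$ acts on functions integrable on $b_0\cup\dots\cup b_{k-1}$, and takes values in $C^\infty(B_0)$. Write
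$$[h]_m=\sum_{j=0}^mr^j\sup_{B_0}|\nabla^jh|,$$
so that $\sup_{B_0}G_mh\le r^{-m}[h]_m$. By induction on $k$, using (3.8) at order zero,
$$[S_kg]_m\le C(k,m)\sum_{i<k}\langle g\rangle_{b_i}, \tag{4.4}$$
where $C(k,m)$ does not depend on $(\Lambda_i)$.

Fix $m$, $f$ and $x$, and let $A=\mathcal N_\lambda(G_mf)(x)$ with $\lambda\ge2/\theta_0$. Taking $R=2\Lambda_kr$ in the definition of $\mathcal N_\lambda$, we get
$$\langle G_mf\rangle_{b_k}\le CA,\qquad k\le\nu, \tag{4.5}$$
with $C$ independent of $k$, $m$, $\lambda$ and $(\Lambda_i)$.

*Step 1: the terms of high degree.* Suppose $m+2\le k\le\nu$. Put $h=\Pi_kf$ and $g=h-\Pi_{k-1}h$. Two applications of (4.3) give
$$S_{k+1}f-S_kf=h-S_kh=g-S_{k-1}g.$$
By (3.8) and (4.5), and since $\Lambda_kr\le1$,
$$\sup_{B_k}G_{m+1}h\le C(k)(\Lambda_kr)^{-1}A.$$
We apply (3.10) to $\Pi_{k-1}$ at the order $m+1\le k-1$ and obtain
$$\sum_{j=0}^{m+1}(\Lambda_{k-1}r)^j\sup_{B_{k-1}}|\nabla^jg|\le C(k)\frac{\Lambda_{k-1}^{m+1}}{\Lambda_k}\,r^mA.$$
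Together with (4.4), this yields
$$[S_{k+1}f-S_kf]_m\le H_k\frac{\Lambda_{k-1}^k}{\Lambda_k}\,r^mA.$$
Here $H_k\ge1$ does not depend on $(\Lambda_i)$. It can also be taken independent of $m$, because only the values $m\le k-2$ occur. We now choose, once and for all,
$$\Lambda_1=2,\qquad\Lambda_k=2^kH_k\Lambda_{k-1}^k\quad(k\ge2).$$
Summing over $k$, we find that
$$[S_{z,r}f-S_{m+2}f]_m\le r^mA\qquad\text{if }\nu\ge m+1. \tag{4.6}$$

*Step 2: the terms of low degree.* From here on, constants may depend on $m$, and thus on $\Lambda_{m+1}$. Suppose $\nu\ge m+1$ and put $h=\Pi_{m+1}f$. By (3.8), (3.9) and (4.5),
$$\sup_{B_{m+1}}G_mh\lesssim A,\qquad\langle f-h\rangle_{b_{m+1}}\lesssim r^mA.$$
Apply Lemma 4.2 at the radius $\Lambda_{m+1}r$, with $\theta=\theta_0/\Lambda_{m+1}$. If $\lambda=\lambda_m$ is large enough, it gives $\langle f-h\rangle_{b_i}\lesssim r^mA$ for all $i\le m$.

Since $S_{m+2}f-h=S_{m+1}(f-h)$, estimates (4.4) and (4.6) now imply $[S_{z,r}f-h]_m\lesssim r^mA$. Combined with the bounds for $G_mh$ and $\langle f-h\rangle_{b_0}$, this proves (4.2).

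*Step 3: large radii.* If $\nu\le m$, then $r>r_1/\Lambda_{m+1}$, so that $r\asymp1$. In this case (4.2) follows directly from (4.4) and (4.5). ∎

Neighbouring approximants agree to order $m$, also outside $\Omega$.

**Corollary 4.4.** *Let $z,z'\in\partial\Omega$ and $r\le r'\le\min\{2r,r_1\}$. Suppose that $d(x,z)$ and $d(x,z')$ are less than $c_*r/4$. Then, after increasing $\lambda_m$, for all $f\in W^{m,1}_{\rm loc}(\Omega)$*
$$\sum_{j=0}^mr^{j-m}\,|\nabla^j(S_{z,r}f-S_{z',r'}f)(x)|\lesssim\mathcal N_{\lambda_m}(G_mf)(x).$$

*Proof.* Let $B=B(z,r/2)$ and $b=b(z,r/2)$. Then
$$x\in B\subset B(z,r)\cap B(z',r'),\qquad2b\subset\Omega\cap B(z,c_*r)\cap B(z',c_*r').$$
Let $h=S_{z,r}f-S_{z',r'}f$ and $A=\mathcal N_{\lambda_m}(G_mf)(x)$. By (4.2), $\sup_B|\nabla^mh|\lesssim A$. Applying Lemma 4.2 and (4.2) to each of the two approximants gives $\langle h\rangle_b\lesssim r^mA$. We conclude by Lemma 2.3(2) with $p=\infty$. ∎

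## 5. The extension theorem

**Theorem 5.1.** *Let $\Omega\subset M$ be an $(\varepsilon,\delta)$-domain. Suppose that $\partial\Omega$ is compact, or that we are in the group case. There is a linear operator $E$, defined on $L^1_{\rm loc}(\Omega)$, such that $Ef=f$ on $\Omega$ and*
$$\|Ef\|_{W^{m,p}(M)}\le C_m\|f\|_{W^{m,p}(\Omega)}$$
*for all $m\in\mathbb N$, $1\le p\le\infty$ and $f\in W^{m,p}(\Omega)$.*

*More precisely, suppose that $f\in W^{m,1}_{\rm loc}(\Omega)$ and that $G=\mathbf 1_\Omega G_mf$ is locally integrable on $M$. Then $Ef\in W^{m,1}_{\rm loc}(M)$ and*
$$G_m(Ef)\le G+C_m\,\mathcal N_{\lambda_m}G\qquad\text{almost everywhere.} \tag{5.1}$$

*Proof.* By Lemma 4.1, it suffices to prove the second statement. We write $\mathcal N$ for $\mathcal N_{\lambda_m}$, and allow $\lambda_m$ to increase once more.

*Construction.* Let $\tau=100/c_*$ and $r_2=r_1/\tau$. Apply Lemma 2.2 with $\sigma=\varrho$ and $V=\{x\notin\overline\Omega:\varrho(x)<r_2\}$. This gives balls $Q_a\subset M\setminus\overline\Omega$, with centres $x_a$, and functions $\varphi_a$. Choose $z_a\in\partial\Omega$ with $d(x_a,z_a)<2\varrho(x_a)$, and put $r_a=\tau\varrho(x_a)\le r_1$. For $x\in Q_a$ we have
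$$\tfrac45\tau\varrho(x)<r_a<\tfrac43\tau\varrho(x),\qquad d(x,z_a)<3\varrho(x),\qquad c_*r_a/4>20\varrho(x). \tag{5.2}$$
Set $f_a=S_{z_a,r_a}f$ and define
$$Ef=f\ \text{ on }\Omega,\qquad Ef=\sum_a\varphi_af_a\ \text{ on }M\setminus\overline\Omega.$$
Since $\mu(\partial\Omega)=0$, this defines $g=Ef$ almost everywhere. The definition involves neither $m$ nor $p$.

*The estimate off the boundary.* Let $x\in Q_a$. Suppose first that $\varrho(x)<r_2$. Near $x$ we then have
$$g=f_a+\sum_{a'}\varphi_{a'}(f_{a'}-f_a).$$
By (5.2), Corollary 4.4 applies to $f_{a'}-f_a$ whenever $x\in Q_{a'}$. Together with (4.2), the bounds $|\nabla^j\varphi_{a'}(x)|\lesssim\varrho(x)^{-j}$ and the Leibniz rule, it gives $G_mg(x)\lesssim\mathcal NG(x)$.

If $\varrho(x)\ge r_2$, the derivatives of the $\varphi_{a'}$ at $x$ are bounded, and (4.2) alone gives the same estimate. Outside $\overline\Omega\cup\bigcup_aQ_a$, the function $g$ vanishes with all its derivatives. Thus (5.1) holds for the derivatives of $g$ taken in the open set $M\setminus\partial\Omega$. In particular, these derivatives are locally integrable on $M$.

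*Crossing the boundary.* It remains to show that they are the distributional derivatives of $g$ on $M$. Let $0<t<r_2/2$, and apply Lemma 2.2 with $\sigma\equiv t$ and $V=\{\varrho<t\}$. We obtain balls $Q'_i=B(x'_i,t/4)$ and functions $\eta_i$. Choose $z'_i\in\partial\Omega$ with $d(x'_i,z'_i)<t$, and put
$$h_i=S_{z'_i,\tau t}f,\qquad g_t=\Big(1-\sum_i\eta_i\Big)g+\sum_i\eta_ih_i.$$
The function $g_t$ is smooth on $\{\varrho<t\}$, so it belongs to $W^{m,1}_{\rm loc}(M)$. It equals $g$ outside $\bigcup_iQ'_i$, which is contained in $\{\varrho<5t/4\}$.

On $\{\varrho<t\}$ we have $g_t=\sum\eta_ih_i$ and $\sum\eta_i=1$. As above, Corollary 4.4 and (4.2) give $G_mg_t\lesssim\mathcal NG$ there. Hence
$$G_m(g_t-g)\lesssim G+\mathcal NG\qquad\text{on }\{0<\varrho<t\}.$$

On $\{\varrho\ge t\}$ we use instead
$$G_m(g_t-g)\lesssim\sum_i\mathbf 1_{Q'_i}R_i,\qquad R_i=\sum_{j=0}^mt^{j-m}|\nabla^j(h_i-g)|.$$
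There are two cases.

- Let $x\in Q'_i\setminus\overline\Omega$ with $\varrho(x)\ge t$. Near $x$ we have $h_i-g=\sum_a\varphi_a(h_i-f_a)$. If $x\in Q_a$, then (5.2) gives $\frac45\tau t<r_a<\frac53\tau t$, and both $z_a$ and $z'_i$ are within distance $4t$ of $x$. Corollary 4.4 yields $R_i(x)\lesssim\mathcal NG(x)$.
- Suppose that $Q'_i$ meets $\Omega\cap\{\varrho\ge t\}$. Then $2Q'_i\subset\Omega\cap B(z'_i,2t)$, and $g=f$ on $Q'_i$. Lemma 4.2 with $b'=Q'_i$, together with (4.2), gives $\langle R_i\rangle_{Q'_i}\lesssim\inf_{Q'_i}\mathcal NG$.

Let $K'$ be compact and let $K''$ be a compact neighbourhood of it. By bounded overlap, for all small $t$,
$$\int_{K'\setminus\partial\Omega}G_m(g_t-g)\,d\mu\lesssim\int_{K''\cap\{\varrho<2t\}}(G+\mathcal NG)\,d\mu.$$
The right-hand side tends to $0$ as $t\to0$, by Lemma 4.1 and because $\mu(\partial\Omega)=0$. So for $|I|\le m$, the functions $X_Ig_t$ converge in $L^1_{\rm loc}(M)$ to the derivatives $X_Ig$ taken off the boundary. Therefore $g\in W^{m,1}_{\rm loc}(M)$, with exactly these derivatives. ∎

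## 6. Consequences and examples

### 6.1. Weights, interpolation and products

The operator $\mathcal N_\lambda$ is dominated by the Hardy–Littlewood maximal operator over small balls. By (5.1), $E$ therefore also extends the weighted spaces $W^{m,p}(\Omega,w)$ of all orders, for $1<p<\infty$, whenever that maximal operator is bounded on $L^p(w)$ and $w^{-1/(p-1)}$ is locally integrable. This includes the Muckenhoupt weights.

Since $E$ does not depend on $m$ or $p$, any couple of spaces $W^{m,p}(\Omega)$ is a retract of the corresponding couple on $M$. Every interpolation functor thus commutes with restriction to $\Omega$, and $E$ extends the resulting spaces.

The next property can fail on general domains, even in $\mathbb R^n$ [MN].

**Corollary 6.1.** *Let $\Omega$ be a relatively compact $(\varepsilon,\delta)$-domain, $m\ge1$ and $1<p\le\infty$. Then $W^{m,p}(\Omega)\cap L^\infty$ is an algebra, and*
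$$\|fg\|_{W^{m,p}(\Omega)}\lesssim\|f\|_\infty\|g\|_{W^{m,p}(\Omega)}+\|g\|_\infty\|f\|_{W^{m,p}(\Omega)}.$$

*Proof.* Since $E$ is bounded both on $L^\infty$ and on $W^{m,p}$, we may replace $f$ and $g$ by their extensions. Take $K=\overline\Omega$ in Section 2, and let $\mathcal M$ be the centred maximal operator over radii at most $r_0$.

Fix $x\in\Omega$ and $r\le r_0$, and set $a_j=\sup_{t\le r}\langle\nabla^jf\rangle_{B(x,t)}$. Summing the Poincaré inequality over dyadic radii gives $a_j\lesssim\langle\nabla^jf\rangle_{B(x,r)}+ra_{j+1}$ for $j<m$. By Lemma 2.3(2), for almost every $x$ and all $j\le m$,
$$|\nabla^jf(x)|\lesssim r^{-j}\mathcal Mf(x)+r^{m-j}\mathcal MG_mf(x).$$
Choosing $r=r_0(\mathcal Mf(x)/\mathcal MG_mf(x))^{1/m}$, we get the analogue of the pointwise inequality of [MS]:
$$|\nabla^jf|\lesssim(\mathcal Mf)^{1-j/m}(\mathcal MG_mf)^{j/m}.$$
The same holds for $g$. The Leibniz rule then gives $G_m(fg)\lesssim\mathcal Mf\cdot\mathcal MG_mg+\mathcal Mg\cdot\mathcal MG_mf$ on $\Omega$, and the maximal theorem completes the proof. ∎

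### 6.2. Examples

**Example 6.2.** In $\mathbb R^n$, Theorem 5.1 is the theorem of Rogers [Ro]. In stratified groups of step two it applies to all bounded $C^{1,1}$ domains, characteristic points included, by [MM].

It applies equally to the Grushin fields $\partial_x,\ x^k\partial_y$, and to sub-Riemannian structures on compact manifolds and on nilpotent groups which are not stratified. These spaces are doubling and geodesic. By [Ra], every bounded domain in them can be approximated from inside by uniform domains, to which the theorem applies.

**Example 6.3.** Lower order terms cannot be removed from our results. On $\mathbb R^2$ consider
$$X_1=\partial_x,\qquad X_2=\partial_y,\qquad X_3=a(x)\,\partial_y,$$
where $a(x)=e^{-1/x}$ for $x>0$ and $a(x)=0$ for $x\le0$. The control distance is comparable to the Euclidean one.

A function with $|\nabla^2h|=0$ on a connected open set is affine. If the set meets $\{x>0\}$, then $h$ does not depend on $y$, because $X_1X_3y=a'(x)$. Such functions are thus too few to approximate $f(x,y)=y$ to second order near the origin. On the other hand, $|\nabla^2f|=0$ on $\{x<0\}$.

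Let $B$ be a ball centred at the origin, and let $b\subset B\cap\{x<0\}$. If (3.5) and (3.6) held for $m=2$ without the term $r^N\langle f\rangle_b$, we would have $\Pi f=y$ on $b$ and $|\nabla^2\Pi f|=0$ on $B$. This is impossible, whatever the operator $\Pi$.

For the same reason, when $\Omega=(-1,0)^2$, no extension $F$ of $f|_\Omega$ to a neighbourhood $\Omega'$ of $\overline\Omega$ satisfies $\|\nabla^2F\|_{L^p(\Omega')}\le C\|\nabla^2f\|_{L^p(\Omega)}$.
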